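\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\par\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\ensuremath{\square}\par\medskip}
\newcommand{\Vir}{{\it Vir}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fu}{{\mathfrak u}}

\begin{document}
\title{Borcherds's Lie algebra, signatures and unitarity of real vertex operator algebras of moonshine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
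We show that for any real form of a vertex operator algebra of moonshine type, the generating function of the signatures of the weight spaces is one of four explicit Hauptmoduln. In particular, a real form with a positive definite Griess algebra is positive definite in every weight, so that the vertex operator algebra is unitary.
\end{abstract}

\section{Introduction}
A vertex operator algebra (VOA) $V$ over $\bC$ is of {\it moonshine type} if it has central charge $24$, carries a nonsingular invariant bilinear form $\langle\,,\rangle$, and has the character
$$\sum_n \dim V_{n+1}\,q^n=J(\tau):=j(\tau)-744=\sum_{n\geq -1}c(n)q^n .$$
Every strongly rational holomorphic VOA of central charge $24$ with $V_1=0$ is of this type. The known example is the moonshine module $V^\natural$ of Frenkel, Lepowsky and Meurman. We quote their conjecture in the version considered by Miyamoto \cite{Mi}.

\medskip\noindent
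{\bf Uniqueness conjecture \cite{FLM}}\\
{\it Every VOA of moonshine type is isomorphic to $V^\natural$.}
\medskip

The conjecture has been proved when $V$ is assumed to contain a recognizable part of $V^\natural$, such as a Virasoro frame or the Griess algebra of the monster \cite{DGL}, \cite{LY}. Without such an assumption, it is known that Borcherds's Lie algebra of $V$ is the monster Lie algebra \cite{B}, \cite{J}. Miyamoto \cite{Mi} deduced from this that $V$ is $C_2$-cofinite.

Positivity is another basic property of $V^\natural$ which is absent from the hypotheses. All holomorphic VOAs are conjectured to be unitary \cite[Conjecture 14.1]{CC}. For central charge $24$ and $V_1\neq0$, this was proved in \cite{CGGH} and \cite{L}. Both proofs depend on the Lie algebra $V_1$, and so they do not apply to the moonshine type. In this paper we ask what the hypotheses of the uniqueness conjecture imply about the sign of $\langle\,,\rangle$.

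Normalize the form by $\langle\1,\1\rangle=1$. A {\it real form} of $V$ is a real subspace $W$ which contains the vacuum and the conformal vector, is closed under all products, and satisfies $V=W\oplus\sqrt{-1}\,W$. By invariance, $\langle u,v\rangle=\langle u_{-1}\1,v\rangle\in\langle\1,W_0\rangle=\bR$ for $u,v\in W$. The VOA $V$ is unitary in the sense of \cite{DL} if and only if it has a positive definite real form. Let $s(n)$ be the signature of $W_{n+1}$, that is, its positive index minus its negative index. We call
$$f_W(\tau)=\sum_{n\geq-1}s(n)q^n$$
the {\it signature character} of $W$.

The real forms of $V^\natural$ come from the elements $g$ of the monster with $g^2=1$, and their signature characters are the McKay--Thompson series of these elements (see the Appendix). A general $V$ is not known to have any nontrivial automorphism, so the modular invariance of trace functions tells us nothing about $f_W$. Nevertheless, the answer is almost the same. Set
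$$t=\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}},\qquad T_{2B}=t+24,\qquad T_{2A}=t+24+\frac{4096}{t},\qquad T_{2a}=\sqrt{j(2\tau)-1728}.$$

\begin{thm}\label{Main}
Let $W$ be a real form of a VOA of moonshine type. Then $f_W$ is one of the following four functions. The last column gives the positive and negative indices of the Griess algebra $W_2$.
$$\begin{array}{l|l|l}
f_W&\mbox{expansion}&W_2\\ \hline
J&q^{-1}+196884q+21493760q^2+\cdots&(196884,\ 0)\\
T_{2A}&q^{-1}+4372q+96256q^2+\cdots&(100628,\ 96256)\\
T_{2B}&q^{-1}+276q-2048q^2+\cdots&(98580,\ 98304)\\
T_{2a}&q^{-1}-492q-22590q^3-\cdots&(98196,\ 98688)
\end{array}$$
In particular, $f_W$ is a modular function, and it is determined by $W_2$.
\end{thm}

Positive definiteness is a priori an infinite family of inequalities. Theorem \ref{Main} reduces it to a single one in weight two.

\begin{thm}\label{Unitary}
Let $W$ be a real form of a VOA $V$ of moonshine type. Assume that $W_2$ is positive definite, or merely that it contains a positive definite subspace of dimension $100629$. Then $W$ is positive definite, and $V$ is unitary. The number $100629$ cannot be lowered.
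\end{thm}

These results fall short of the uniqueness conjecture. We do not prove that every $V$ has a real form, or that a $V$ with an indefinite real form also has a definite one. The first three functions in Theorem \ref{Main} occur for $V^\natural$. The fourth does not, and we have not been able to exclude it in general.

The proof has two steps. In Section 2 we construct an involution of Borcherds's Lie algebra whose traces on the root spaces are the numbers $s(n)$. It need not come from an automorphism of $V$, but it still gives a twisted denominator identity as in Borcherds's work \cite{B}. The use of isometries of $V$ which commute with the Virasoro algebra, in place of automorphisms, is taken from \cite{Mi}. In Section 3 we solve the identity. The four solutions are already in the tables of completely replicable functions \cite{ACMS}, whose notation we follow, and general modularity theorems for such functions are available \cite{CG}. We give a direct proof which uses neither; its method of symmetric functions goes back to Mahler \cite{Ma}. Signature characters of Virasoro modules were studied by Kent \cite{K}, and the traces of actual automorphisms of holomorphic VOAs with character $J$ were studied in \cite{CKU}.

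\section{Borcherds's Lie algebra of a real form}
We fix a real form $W$ of a VOA of moonshine type and write $f=f_W$. All vector spaces in this section are real, and $\Vir$ is the Virasoro algebra with central charge $24$.

\begin{lmm}\label{Split}
There is an orthogonal decomposition $W=W^+\oplus W^-$ into $\Vir$-submodules such that $W^+$ is positive definite and $W^-$ is negative definite.
\end{lmm}

\pr
At central charge $24$, the standard form on a Verma module of highest weight $h>0$ is positive definite. So is the form on the quotient of the Verma module of highest weight $0$ by the submodule generated by $L(-1)\1$; see \cite{KR}. Hence $\1$ generates a positive definite submodule of $W$, and its orthogonal complement is a nonsingular submodule with positive weights.

The lowest weight space of such a submodule is nonsingular and consists of primary vectors. The members of an orthogonal basis of it generate mutually orthogonal definite submodules. We split these off and repeat the argument on the complement. The lowest weight increases at each step, so this exhausts $W$.
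\prend

We recall the construction in \cite[\S\S3, 5, 6]{B}. Let ${\rm II}_{1,1}$ be the lattice of pairs $(m,n)$ of integers with norm $-2mn$, and set $\fh={\rm II}_{1,1}\otimes\bR$. Let $V_{{\rm II}_{1,1}}$ be the real lattice vertex algebra used there, and let $\iota$ be its involution lifting $-1$.

Let $M$ be one of $W,W^+,W^-$. We denote by $P^1(M)$ the space of primary vectors of weight one in $M\otimes V_{{\rm II}_{1,1}}$, and by $B(M)$ its quotient by the radical of the invariant form. This space is graded by ${\rm II}_{1,1}$. The space $B(W)$ is a Lie algebra under the $0$-product, and $\iota$ induces an isometric automorphism of it. Since $W_1=0$, we have $B(W)^{(0,0)}=\fh$, and $h\in\fh$ acts on $B(W)^\alpha$ by the scalar $(\alpha,h)$.

We write $(\,,)$ for the invariant form on $B(W)$, with the sign chosen so that it extends the form of $\fh$. The {\it contravariant form} is
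$$(x,y)_0=-(x,\iota y).$$
It restricts to a symmetric form on each $B(W)^\alpha$.

\begin{thm}[The no-ghost theorem, \cite{GT}, {\cite[Theorem 5.1 and \S6]{B}}]\label{NoGhost}
Let $M=\oplus_{k\geq0}M_k$ be a $\Vir$-module with finite dimensional weight spaces. Assume that $M$ has a positive definite form for which $L(-k)$ is adjoint to $L(k)$. Then for $(m,n)\neq(0,0)$, the space $B(M)^{(m,n)}$ with its contravariant form is isometric to $M_{mn+1}$.
\end{thm}

\begin{lmm}\label{Sign}
For $(m,n)\neq(0,0)$, the form $(\,,)_0$ on $B(W)^{(m,n)}$ is nonsingular, of dimension $c(mn)$ and signature $s(mn)$. In particular, $B(W)^{(m,n)}=0$ if exactly one of $m,n$ is zero.
\end{lmm}

\pr
As a graded space with a form, $B(M)$ depends only on the $\Vir$-module $M$ and its form. Hence $B(W)$ is the orthogonal sum of $B(W^+)$ and $B(W^-)$. Apply Theorem \ref{NoGhost} to $W^+$, and to $W^-$ with the form $-\langle\,,\rangle$.
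\prend

There is no reason for the decomposition $B(W^+)\oplus B(W^-)$ to respect the Lie bracket. We will replace it by one that does, using the structure of the monster Lie algebra.

Let $I$ be a set with integers $n_i$ $(i\in I)$, such that each $n\geq-1$ occurs exactly $c(n)$ times among the $n_i$. Let $0\in I$ be the index with $n_0=-1$, and set $\alpha_i=(1,n_i)\in\fh$.

\begin{thm}[{\cite[\S\S4, 6, 7]{B}, \cite{J}}]\label{Monster}
The monster Lie algebra $\fm$ is generated by the abelian Lie algebra $\fh$ and elements $e_i,f_i$ $(i\in I)$ of degrees $\alpha_i,-\alpha_i$, with the defining relations
$$[h,e_i]=(\alpha_i,h)e_i,\qquad [h,f_i]=-(\alpha_i,h)f_i,\qquad [e_i,f_k]=\delta_{ik}\alpha_i,$$
$$(\ad e_0)^{n_i}e_i=(\ad f_0)^{n_i}f_i=0\quad(i\neq0).$$
It has the following properties.\\
(1) $\fm^{(0,0)}=\fh$, and $\dim\fm^{(m,n)}=c(mn)$ for $(m,n)\neq(0,0)$.\\
(2) The form of $\fh$ extends to a nonsingular invariant form $(\,,)$ on $\fm$. If $\iota_0$ is the involution with $\iota_0e_i=-f_i$ and $\iota_0|_\fh=-1$, then $-(x,\iota_0y)$ is positive definite on $\fm^\alpha$ for all $\alpha\neq0$.\\
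(3) The subalgebra $\fu=\oplus_{m,n\geq1}\fm^{(m,n)}$ is the free Lie algebra on $\oplus_{m,n\geq1}X^{(m,n)}$, where $X^{(m,n)}$ is the isomorphic image of $\fm^{(1,m+n-1)}$ under $(\ad e_0)^{m-1}$.
\end{thm}

\begin{prop}\label{Theta}
There is a graded automorphism $\theta$ of $\fm$ such that $\theta^2=1$, $\theta e_0=e_0$, and
$$\tr(\theta\,|\,\fm^{(m,n)})=s(mn)\qquad\mbox{for all }(m,n)\neq(0,0).$$
\end{prop}

\pr
By Lemma \ref{Sign}, each $B(W)^{(1,n)}$ has a basis $\{E_i\mid n_i=n\}$ with $(E_i,E_k)_0=\epsilon_i\delta_{ik}$ and $\epsilon_i=\pm1$. We have $\epsilon_0=s(-1)=1$. Set $F_i=-\epsilon_i\iota E_i$, so that $(E_i,F_k)=\delta_{ik}$.

In both $B(W)$ and $\fm$, the invariance of the form gives
\begin{equation}\label{bracket}
[x,y]=(x,y)\alpha\qquad\mbox{for $x$ of degree $\alpha$ and $y$ of degree $-\alpha$.}
\end{equation}
Thus $[E_i,F_k]=\delta_{ik}\alpha_i$ if $n_i=n_k$. If $n_i\neq n_k$, this bracket has degree $(0,n_i-n_k)$, and so it vanishes by Lemma \ref{Sign}. For $i\neq0$, the elements $(\ad E_0)^{n_i}E_i$ and $(\ad F_0)^{n_i}F_i$ have degrees $\pm(n_i+1,0)$, and they vanish as well. Hence there is a graded homomorphism $\fm\to B(W)$ which is the identity on $\fh$ and sends $e_i,f_i$ to $E_i,F_i$. By (\ref{bracket}) it preserves the invariant forms, so it is injective. The dimensions of the root spaces agree, so it is an isomorphism. We use it to identify $\fm$ with $B(W)$.

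Now put $\theta=\iota_0\iota$. Since $\iota e_i=-\epsilon_if_i$ and $\iota f_i=-\epsilon_ie_i$, we have
$$\theta e_i=\epsilon_ie_i,\qquad\theta f_i=\epsilon_if_i,\qquad\theta|_\fh=1.$$
Therefore $\theta$ is graded, satisfies $\theta^2=1$, and commutes with $\iota_0$. It preserves $(\,,)$ by (\ref{bracket}). So its two eigenspaces in $\fm^\alpha$ are orthogonal for the positive definite form in Theorem \ref{Monster}(2). Since
$$(x,y)_0=-(x,\iota_0\theta y),$$
they are also orthogonal for $(\,,)_0$, which is positive definite on the $1$-eigenspace and negative definite on the $(-1)$-eigenspace. Thus the trace of $\theta$ on $\fm^\alpha$ is the signature of $(\,,)_0$, and the assertion follows from Lemma \ref{Sign}.
\prend

Set $s_d=s$ for odd $d$ and $s_d=c$ for even $d$. For $m,n\geq1$, put
$$h(m,n)=\sum_{d\mid\gcd(m,n)}\frac{s_d(mn/d^2)}{d}.$$
We regard $f$ as a formal Laurent series and define its Faber polynomials $P_m$ by
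\begin{equation}\label{faber}
-\log\bigl(p\,(f(p)-X)\bigr)=\sum_{m\geq1}P_m(X)\frac{p^m}{m}.
\end{equation}

\begin{prop}\label{Rep}
$P_m(f)=q^{-m}+m\sum_{n\geq1}h(m,n)q^n$ for all $m\geq1$.
\end{prop}

\pr
We compute the graded trace of $\theta$ on the universal enveloping algebra of $\fu$ in two ways. By the Poincar\'e--Birkhoff--Witt theorem and Proposition \ref{Theta}, it is
$$\exp\Bigl(\sum_{d,m,n\geq1}\frac{s_d(mn)}{d}p^{dm}q^{dn}\Bigr)=\exp\Bigl(\sum_{m,n\geq1}h(m,n)p^mq^n\Bigr).$$
By Theorem \ref{Monster}(3), the enveloping algebra is also the tensor algebra of $\oplus X^{(m,n)}$. Since $\theta e_0=e_0$, the space $X^{(m,n)}$ is $\theta$-invariant with trace $s(m+n-1)$. So the graded trace is the reciprocal of
$$1-\sum_{m,n\geq1}s(m+n-1)p^mq^n=\frac{f(p)-f(q)}{p^{-1}-q^{-1}}.$$
Taking logarithms, we obtain
$$-\log\bigl(p\,(f(p)-f(q))\bigr)=-\log(1-p/q)+\sum_{m,n\geq1}h(m,n)p^mq^n.$$
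Compare the coefficients of $p^m$ with (\ref{faber}).
\prend

\section{Structure of signature characters}
Since $|s(n)|\leq c(n)$, the series $f$ defines a holomorphic function on the upper half plane $\bH$, and
\begin{equation}\label{growth}
|f(\tau)|\leq J(\tau)\qquad\mbox{for purely imaginary }\tau\in\bH.
\end{equation}
For a series $g=\sum g_nq^n$, we write
$$(Ug)(\tau)=g\Bigl(\frac{\tau}{2}\Bigr)+g\Bigl(\frac{\tau+1}{2}\Bigr)=2\sum g_{2n}q^n.$$
We also set $a=s(1)$, $b=s(2)$ and $z(\tau)=J(2\tau)$.

\subsection{A quadratic equation for $f$}
Let $J_m$ be the $m$-th Faber polynomial of $J$, evaluated at $J$. Let $h_J(m,n)$ be defined like $h(m,n)$, with $c$ in place of every $s_d$. The proof of Proposition \ref{Rep} with $\theta=1$ gives
$$J_m=q^{-m}+m\sum_{n\geq1}h_J(m,n)q^n.$$
We agree that $J_m$ and $h_J(m,n)$ are zero when an index is not an integer.

\begin{lmm}\label{Hecke}
For all $m\geq1$,
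$$U(P_m(f))=P_{2m}(f)-J_m(2\tau)+2J_{m/2}(\tau).$$
\end{lmm}

\pr
The terms with odd $d$ in $h(2m,n)$ and $h(m,2n)$ are the same. The terms with even $d$ give
$$h(2m,n)-h(m,2n)=\frac12h_J(m,n/2)-\frac12h_J(m/2,n).$$
After multiplication by $2m$, this is the required equality for the coefficients of $q^n$ with $n\geq1$, by Proposition \ref{Rep}. Neither side has a constant term. The polar part of each side is $2q^{-m/2}$ for even $m$ and $0$ for odd $m$.
\prend

\begin{prop}\label{Quad}
We have
\begin{equation}\label{first}
Uf=f^2-2a-z.
\end{equation}
Moreover, there are constants $k_0,k_1,k_2,k_3$ such that
\begin{equation}\label{quad}
(z^2-J+k_0)(f^2-2a-z)=(2bz+k_1)f+k_2z+k_3.
\end{equation}
\end{prop}

\pr
From (\ref{faber}) we get $P_1=X$ and
$$\begin{array}{ll}
P_2=X^2-2a,&P_4=X^4-4aX^2-4bX+\mbox{constant},\\
P_3=X^3-3aX-3b,\quad&P_6=X^6-6aX^4-6bX^3+\mbox{terms of degree}\leq2.
\end{array}$$
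The same formulas hold for $J$, with $c(1),c(2)$ in place of $a,b$.

Put $A=f^2-2a$ and $\sigma_k=U(f^k)$. Let $\equiv$ denote congruence modulo the $\bC$-linear span of $1,f,A,z$. Lemma \ref{Hecke} for $m=1,2,3$ gives
\begin{align*}
\sigma_1&=A-z,\\
\sigma_2&=A^2-z^2-4bf+2J+\mbox{constant},\\
\sigma_3&\equiv A^3-z^3-6bfA.
\end{align*}
The first line is (\ref{first}). The $\sigma_k$ are the power sums of the two functions $f(\tau/2)$ and $f((\tau+1)/2)$, so $2\sigma_3-3\sigma_1\sigma_2+\sigma_1^3=0$. We substitute the three lines above and use
$$2(A^3-z^3)-3(A-z)(A^2-z^2)+(A-z)^3=6z^2(A-z).$$
The result is $6(z^2-J)(A-z)-12bzf\equiv0$. Since $1,f,A-z,z$ span the same space as $1,f,A,z$, this is (\ref{quad}).
\prend

\subsection{Modular functions for $\Gamma_0(2)$}
Set $u=4096/t$. We use the following classical facts. The function $t=q^{-1}-24+\cdots$ induces an isomorphism $\Gamma_0(2)\backslash\bH\to\bC^\times$, and it tends to $0$ at the cusp $0$. Moreover,
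\begin{equation}\label{jt}
j(2\tau)=\frac{(t+16)^3}{t},\qquad j(\tau)=\frac{(u+16)^3}{u}.
\end{equation}
Equivalently,
\begin{equation}\label{zJ}
z=t^2+48t+24+u,\qquad J=u^2+48u+24+t.
\end{equation}
Let $Q=z^2-J+k_0$ be the coefficient of $f^2$ in (\ref{quad}). Since $tu=4096$, we find
\begin{equation}\label{Q}
Q=t^4+96t^3+2352t^2+10495t+k
\end{equation}
for a constant $k$. In particular $Q\neq0$, and (\ref{quad}) is an equation of degree two for $f$ over $\bC(t)$.

\begin{lmm}\label{Ut}
$U(t+24)=-u$, \ $Uu=u^2+48u$, and \ $U(u^2)=(u^2+48u)^2+8192u$.
\end{lmm}

\pr
Put $t_1=t(\tau/2)$ and $t_2=t((\tau+1)/2)$. By (\ref{jt}), the three distinct functions $t_1,t_2,u$ are the roots of $(X+16)^3-j(\tau)X$. Hence $t_1+t_2=-48-u$ and $t_1t_2=-t$. For $u_i=4096/t_i$, it follows that $u_1+u_2=u^2+48u$ and $u_1u_2=-4096u$. These equalities give the three formulas.
\prend

\begin{lmm}\label{Pole}
If $\lambda,\mu\in\bC$ and $(\lambda z+\mu)/Q$ is holomorphic on $\bH$, then $\lambda=\mu=0$.
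\end{lmm}

\pr
Consider the polynomial
$$N(t)=t(\lambda z+\mu)=\lambda(t^3+48t^2+24t+4096)+\mu t.$$
Since $t$ maps $\bH$ onto $\bC^\times$, every nonzero root of (\ref{Q}) is a root of $N$ of at least the same multiplicity. If $k\neq0$, there are four such roots, counted with multiplicity, and so $N=0$. If $k=0$, then $N$ is a constant multiple of $t^3+96t^2+2352t+10495$. The coefficients of $t^3$ and $t^2$ show that this multiple is zero.
\prend

\subsection{The four solutions}

\begin{prop}\label{Inv}
If $f$ is invariant under $\Gamma_0(2)$, then $f$ is $J$, $T_{2A}$ or $T_{2B}$.
\end{prop}

\pr
In this case $f$ is a holomorphic function of $t\in\bC^\times$. It is algebraic by (\ref{quad}), so it is a Laurent polynomial in $t$. Since $f=q^{-1}+O(q)$, the difference $f-t-24$ is a polynomial in $u$ without constant term. As $\tau\to0$ along the imaginary axis, $u$ tends to infinity and $J/u^2$ tends to $1$ by (\ref{zJ}). Thus (\ref{growth}) shows that the polynomial has degree at most two:
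$$f=t+24+\alpha u+\beta u^2.$$
We compare the coefficients of $u^4$, $u^3$ and $u^2$ in (\ref{first}), using Lemma \ref{Ut} and (\ref{zJ}). This gives
$$\beta=\beta^2,\qquad 96\beta=2\alpha\beta,\qquad\alpha+2304\beta=\alpha^2+48\beta.$$
The solutions are $(\alpha,\beta)=(48,1)$, $(1,0)$ and $(0,0)$. They correspond to $J$, $T_{2A}$ and $T_{2B}$, respectively.
\prend

\begin{prop}\label{NonInv}
If $f$ is not invariant under $\Gamma_0(2)$, then $f=T_{2a}$.
\end{prop}

\pr
Choose $\gamma\in\Gamma_0(2)$ such that $f^*=f\circ\gamma$ differs from $f$. The coefficients of (\ref{quad}) are $\gamma$-invariant, so $f$ and $f^*$ are its two roots in the field of meromorphic functions on $\bH$. Therefore
$$\frac{2bz+k_1}{Q}=f+f^*,\qquad\frac{k_2z+k_3}{Q}=-ff^*-2a-z.$$
Both right sides are holomorphic on $\bH$, so both numerators vanish by Lemma \ref{Pole}. Then (\ref{quad}) becomes
$$f^2=j(2\tau)-(744-2a).$$
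All zeros of the right side must have even order. For $x\in\bC$, the function $j-x$ has zeros in $\bH$, and their order is $3$ if $x=0$, $2$ if $x=1728$, and $1$ otherwise. Hence $f^2=j(2\tau)-1728$. The leading term $q^{-1}$ fixes the sign of the square root.
\prend

Propositions \ref{Inv} and \ref{NonInv} give the list of functions in Theorem \ref{Main}. The indices of $W_2$ are $(196884\pm s(1))/2$, which gives the last column of the table. This proves Theorem \ref{Main}.

If $W_2$ contains a positive definite subspace of dimension $100629$, only the first row of the table is possible. Then $s(n)=\dim W_{n+1}$ for all $n$, so $W$ is positive definite. This proves Theorem \ref{Unitary} apart from its last sentence, which is shown in the Appendix.

\begin{rmk}
The constants can be checked on $f=J$. The pole of (\ref{quad}) at $t=0$ then forces $k=0$ and $2c(2)=4096\cdot10495$, in agreement with $c(2)=21493760$.
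\end{rmk}

\section{Appendix}
We record the real forms of $V^\natural$, which show how sharp the two theorems are.

\begin{prop}
Up to automorphisms, $V^\natural$ has exactly three real forms. Their signature characters are $J$, $T_{2A}$ and $T_{2B}$.
\end{prop}

\pr
By \cite{FLM}, $\Aut(V^\natural)$ is the monster $\bM$, and it preserves a positive definite real form $V^\natural_\bR$. Let $\kappa$ be the complex conjugation with respect to $V^\natural_\bR$. It commutes with $\bM$. So the antilinear involutions of $V^\natural$ are the maps $\kappa g$ with $g\in\bM$ and $g^2=1$, and two of them are conjugate under $\bM$ exactly when the corresponding elements $g$ are conjugate.

The real form fixed by $\kappa g$ is
$$\{v\in V^\natural_\bR\mid gv=v\}\oplus\sqrt{-1}\,\{v\in V^\natural_\bR\mid gv=-v\}.$$
The two summands are orthogonal, the first is positive definite, and the second is negative definite. Hence the signature character is $\sum_n\tr(g\,|\,V^\natural_{n+1})q^n$. The possible classes of $g$ are $1A$, $2A$ and $2B$, and their graded traces are $J$, $T_{2A}$ and $T_{2B}$ \cite{CN}, \cite{B}.
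\prend

The real form attached to the class $2A$ is indefinite, while its Griess algebra has a positive definite subspace of dimension $100628$. So the bound in Theorem \ref{Unitary} is best possible. The proposition also shows that a real form with signature character $T_{2a}$ would give a counterexample to the uniqueness conjecture.

\begin{thebibliography}{CGGH}

\bibitem[ACMS]{ACMS} D.~Alexander, C.~Cummins, J.~McKay and C.~Simons, Completely replicable functions, in: {\it Groups, Combinatorics and Geometry}, London Math. Soc. Lecture Note Ser. 165 (1992), 87--98.

\bibitem[B]{B} R.~E.~Borcherds, Monstrous moonshine and monstrous Lie superalgebras, Invent. Math. 109 (1992), 405--444.

\bibitem[CKU]{CKU} S.~Carnahan, T.~Komuro and S.~Urano, Characterizing moonshine functions by vertex-operator-algebraic conditions, arXiv:1712.10160.

\bibitem[CC]{CC} S.~Carpi and G.~Codogni, Vertex operator algebras, partition functions and Teichm\"uller modular forms, arXiv:2605.26972.

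\bibitem[CGGH]{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti and R.~Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, Comm. Math. Phys. 402 (2023), 169--212.

\bibitem[CN]{CN} J.~H.~Conway and S.~P.~Norton, Monstrous moonshine, Bull. London Math. Soc. 11 (1979), 308--339.

\bibitem[CG]{CG} C.~J.~Cummins and T.~Gannon, Modular equations and the genus zero property of moonshine functions, Invent. Math. 129 (1997), 413--443.

\bibitem[DGL]{DGL} C.~Dong, R.~L.~Griess and C.~H.~Lam, Uniqueness results for the moonshine vertex operator algebra, Amer. J. Math. 129 (2007), 583--609.

\bibitem[DL]{DL} C.~Dong and X.~Lin, Unitary vertex operator algebras, J. Algebra 397 (2014), 252--277.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, {\it Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[GT]{GT} P.~Goddard and C.~B.~Thorn, Compatibility of the dual Pomeron with unitarity and the absence of ghosts in the dual resonance model, Phys. Lett. B 40 (1972), 235--238.

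\bibitem[J]{J} E.~Jurisich, Generalized Kac--Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra, J. Pure Appl. Algebra 126 (1998), 233--266.

\bibitem[KR]{KR} V.~G.~Kac and A.~K.~Raina, {\it Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[K]{K} A.~Kent, Signature characters for the Virasoro algebra, Phys. Lett. B 269 (1991).

\bibitem[L]{L} C.~H.~Lam, Unitary forms for holomorphic vertex operator algebras of central charge $24$, Lett. Math. Phys. 113 (2023).

\bibitem[LY]{LY} C.~H.~Lam and H.~Yamauchi, A characterization of the moonshine vertex operator algebra by means of Virasoro frames, Int. Math. Res. Not. (2007), arXiv:math/0609718.

\bibitem[Ma]{Ma} K.~Mahler, On a class of non-linear functional equations connected with modular functions, J. Austral. Math. Soc. Ser. A 22 (1976), 65--118.

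\bibitem[Mi]{Mi} M.~Miyamoto, Borcherds's Lie algebra and $C_2$-cofiniteness of vertex operator algebras of moonshine type, arXiv:2312.02427.

\end{thebibliography}

\end{document}
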